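# A short uniform proof of conceptual completeness for subgeometric logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Liberti, Tarantino and Ye proved that coherent logic, regular logic, finitary disjunctive logic and essentially algebraic logic with falsum are conceptually complete. They use a different construction for each logic. We give one short argument for all four, which tests an object against a restricted Yoneda embedding and uses no points, ultrafilters or computations of colimits. One further paragraph gives their sharper results for the Stone–Čech and one-point compactifications. The argument also applies to $\kappa$-coherent and $\kappa$-disjunctive logic, and shows that every topos has a flat embedding into a coherent topos.

## 1. The theorem

Topoi are Grothendieck topoi, and 2-cells are natural transformations between inverse images. "Lex" means having, or preserving, finite limits. "Small" means essentially small, and full subcategories are replete. We assume the axiom of choice.

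### Definitions

The following notions are from [DY]. A *logic* is a class $L$ of geometric morphisms. A topos $\mathcal X$ is *$L$-injective* if the right Kan extension $r=\operatorname{ran}_f x$ exists in the 2-category of topoi for all $f\colon\mathcal E\to\mathcal F$ in $L$ and all $x\colon\mathcal E\to\mathcal X$. An *$L$-morphism* is a geometric morphism between $L$-injective topoi that preserves these extensions. These form a 2-category $\mathrm{WRInj}(L)$.

The counit $f^*r^*\to x^*$ of the Kan extension transposes to
$$\sigma\colon r^*\longrightarrow f_*x^* .$$
An object $X\in\mathcal X$ is *syntactic* if $\sigma_X$ is invertible for all such $f$ and $x$. The syntactic objects form a full subcategory $\mathrm{Syn}^L(\mathcal X)$. It is closed under finite limits, because $r^*$ and $f_*x^*$ are lex.

For morphisms into the object classifier $\mathrm{Set}[\mathbb O]$, precomposition with $f$ is $f^*$, so $\operatorname{ran}_f$ is $f_*$. Hence $\mathrm{Syn}^L(\mathcal X)=\mathrm{WRInj}(L)(\mathcal X,\mathrm{Set}[\mathbb O])$, which is the original definition.

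For a small lex category $C$, put $T^LC=\mathrm{Syn}^L(\mathrm{Psh}\,C)$. This is a *doctrine*: a relative pseudomonad whose structure is inherited from $\mathrm{Psh}$. The *classifying topos* of a small $T^L$-algebra $A$ is characterised by
$$\mathrm{Topoi}(\mathcal E,\mathrm{Cl}^LA)\simeq \mathrm{Alg}(T^L)(A,\mathcal E).$$
The logic $L$ is *conceptually complete* if $\mathrm{Cl}^L$, as a contravariant 2-functor from small algebras to $\mathrm{WRInj}(L)$, is an equivalence on hom-categories.

### Statement

Fix a row of the following table. It fixes the meaning of *theory*, *cover* and $H$.

| | Theories | Covers | $H$: all $f$ such that $f_*$ preserves |
|---|---|---|---|
| 1 | lex categories with a strict initial object | single isomorphisms, and the empty family on $0$ | the initial object ($H_{\rm dom}$) |
| 2 | lextensive categories | finite coproduct cocones | finite coproducts ($H_{\rm pure}$) |
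| 3 | Barr-exact categories | single regular epimorphisms | regular epimorphisms ($H_{\rm matte}$) |
| 4 | pretopoi | finite jointly epic families | finite coproducts and regular epimorphisms ($H_{\rm flat}$) |

A *morphism of theories* is a lex functor preserving the structure in the last column. Every topos is a large theory. For a small theory $A$, let $\mathrm{Sh}(A)$ be the topos of sheaves for its covers.

For a discrete space $I$, let $\beta I$ be its Stone–Čech compactification. Let $\alpha I=I\sqcup\{\infty\}$ be its one-point compactification, in which the neighbourhoods of $\infty$ are the cofinite sets containing it. Let $H_\beta$ and $H_\alpha$ be the classes of all the embeddings $\mathrm{Set}^I\to\mathrm{Sh}(\beta I)$ and $\mathrm{Set}^I\to\mathrm{Sh}(\alpha I)$ respectively.

The stalks of their direct images are reduced products, which preserve surjections. For $\beta I$ they are ultraproducts, which also preserve finite coproducts. So $H_\alpha\subseteq H_{\rm matte}$ and $H_\beta\subseteq H_{\rm flat}$.

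**Theorem 1.** *Let $L\subseteq H$. Suppose that either*

1. *$L$ contains all the embeddings in $H$, or*
2. *we are in row 3 and $L\supseteq H_\alpha$, or in row 4 and $L\supseteq H_\beta$.*

*Then:*

- *(a) For every small theory $A$, the topos $\mathrm{Sh}(A)$ is $L$-injective, and the Yoneda embedding gives an equivalence $A\simeq\mathrm{Syn}^L(\mathrm{Sh}\,A)$.*
- *(b) $T^L$ is the free-theory doctrine, $\mathrm{Cl}^LA\simeq\mathrm{Sh}(A)$, and $L$ is conceptually complete.*

This contains Theorems 3.2.5, 3.3.5, 3.4.6 and 3.5.7 of [DTY], for all eight classes treated there: the four classes $H$, the dense embeddings, the pure embeddings, $H_\alpha$ and $H_\beta$. The two general theorems displayed in the introduction of [DTY] are proved in §4.

In [DTY], conceptual completeness is defined for *bounded* logics, those for which every $\mathrm{Syn}^L(\mathcal X)$ is small. The definition needs only that each $T^LC$ is small, which follows from (b). We prove boundedness under hypothesis 1 in §5. It fails for $H_\beta$, since in a non-degenerate topos without points every object is vacuously syntactic.

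### Previous work and what is new

The coherent case goes back to Makkai's duality [Ma], which Lurie reproved and extended [Lu]. Di Liberti and Ye [DY] deduced conceptual completeness of coherent logic, in the present sense, from Makkai's theorem.

The direct proof, and the other three rows, are due to Di Liberti, Tarantino and Ye [DTY]. Theirs is the simplest earlier proof I know. The sequel [DTY2] gives a general reduction to computing syntactic categories and points to [DTY] for the computations. Mair and Ye [MY] prove related reconstruction theorems in a different, condensed, framework.

The proof in [DTY] first builds an adjunction $\mathrm{Syn}\dashv\mathrm{Cl}$ and then treats the rows separately.

- Row 4 uses Deligne's theorem, the theory of coherent objects, and an ultrafilter on the poset of compact subobjects. Row 3 is treated by analogy.
- Row 1 adjoins a terminal object to a category of elements and computes a stalk.
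- Row 2 joins a category of elements to a Boolean algebra, constructs a topology on the join, proves that the resulting embedding is pure, and computes a sheafified colimit.

The authors remark that they lack a modular treatment [DTY, Rem. 3.1.3].

Here a single construction, Proposition 4, replaces all of these for the four logics. It makes the object $X$ under test an object of a site, so that $\mathrm{id}_X$ becomes a section of a sheaf. If $X$ is syntactic, this section lifts locally, and that gives the cover of $X$ we need. No Kan extension is evaluated at a non-representable object, and the adjunction is not used. The same lifting argument handles $H_\alpha$ and $H_\beta$, and only there is Deligne's theorem needed.

Proposition 4 is an analogue for topoi of the flat embedding of a locale into the locale of its ideals [J2, III.1.11]. Di Liberti asked for such an analogue [DL, §1.3]. Lemma 2 is essentially known [J1, DL, DY]. The kernel-pair step in §3 is standard, and the passage from (a) to (b) follows [DTY, Prop. 3.1.2]. All of these steps are proved below.

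## 2. Standard facts

The proof of Theorem 1 uses only the following background. A *site* is a small lex category $C$ with a pretopology. A *model* of $C$ in a topos $\mathcal E$ is a lex functor $M\colon C\to\mathcal E$ sending covering families to jointly epic families.

**(F1)** Restricting inverse images to $C$ gives an equivalence between geometric morphisms $\mathcal E\to\mathrm{Sh}(C)$ and models in $\mathcal E$. The morphism corresponding to $M$ has direct image $E\mapsto\mathcal E(M-,E)$. [MM, VII.7, VII.9]

**(F2)** A family of maps of sheaves $(Y_j\to Y)$ is jointly epic if and only if, for each $s\in Y(c)$, there is a covering family $(c_k\to c)$ such that each $s|_{c_k}$ lifts to some $Y_j$. [MM, III.7]

**(F3)** A small full generating subcategory $B$ of a topos $\mathcal X$ is dense: the functor $Y\mapsto\mathcal X(-,Y)|_B$ is fully faithful. [MM, Appendix]

**(F4)** The covers of a theory form a subcanonical pretopology. A lex functor from a theory to a topos is a morphism of theories if and only if it sends covers to jointly epic families. Theories are the algebras of a doctrine $T$, where $TC\subseteq\mathrm{Psh}(C)$ is the free theory on $C$ and is small. [J3, A1.3–1.4, A2.1], [GL]

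**(F5)** (Deligne) If all covering families of a site are finite, its topos of sheaves has a set of points whose inverse images are jointly conservative. [MM, IX.11]

By (F4), we regard a small theory $A$ as a full generating subcategory of $\mathrm{Sh}(A)$, whose inclusion is a morphism of theories.

## 3. Proof of Theorem 1

### Two formal lemmas

**Lemma 2.** *Let $C$ be a site, and let $L$ be any logic whose direct images send models of $C$ to models. Then $\mathrm{Sh}(C)$ is $L$-injective. If $\mathcal Y$ is $L$-injective, then $g\colon\mathcal Y\to\mathrm{Sh}(C)$ is an $L$-morphism if and only if $g^*c$ is syntactic for all $c\in C$.*

*Proof.* For $f\in L$, composition with $f^*\dashv f_*$ gives an adjunction between categories of models. Under (F1), its left adjoint is precomposition with $f$. So for each $z\colon\mathcal E\to\mathrm{Sh}(C)$, the extension $\operatorname{ran}_fz$ exists and corresponds to the model $c\mapsto f_*z^*c$.

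For $x\colon\mathcal E\to\mathcal Y$, the comparison $g\circ\operatorname{ran}_fx\to\operatorname{ran}_f(gx)$ is therefore the map of models with components $\sigma_{g^*c}$. It is invertible exactly when they all are. ∎

By (F4), the lemma applies to every small theory $A$ whenever $L\subseteq H$. Taking $g=\mathrm{id}$ gives $A\subseteq\mathrm{Syn}^L(\mathrm{Sh}\,A)$.

**Lemma 3.** *Let $X\in\mathrm{Syn}^L(\mathcal X)$, and let $(u_j\colon a_j\to X)$ be a jointly epic family in $\mathcal X$. Then $(f_*x^*u_j)$ is jointly epic, for all $f\colon\mathcal E\to\mathcal F$ in $L$ and all $x\colon\mathcal E\to\mathcal X$.*

*Proof.* The inverse image $r^*$ preserves jointly epic families, $\sigma_X$ is invertible, and $\sigma_X\circ r^*u_j=f_*x^*u_j\circ\sigma_{a_j}$. ∎

### One embedding for all four logics

**Proposition 4.** *Let $X$ be an object of a topos $\mathcal X$. There is a small full subcategory $B\subseteq\mathcal X$, containing $X$ and closed under finite limits and finite colimits, such that*
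$$f_*Y=\mathcal X(-,Y)|_B$$
*is the direct image of an embedding $f\colon\mathcal X\to\mathrm{Sh}(B)$ belonging to $H$.*

*Proof.* Let $G$ be a generating set of $\mathcal X$. For an object $b$, put
$$\widehat b=\coprod_{g\in G,\ g\to b}g .$$
Let $B$ be the closure of $G\cup\{X\}$ under finite limits, finite colimits, subobjects and $b\mapsto\widehat b$. The closure is reached in $\omega$ steps, each adding only a set of isomorphism classes, so $B$ is small. It is a theory, and its covers are the covers of $\mathcal X$ that lie in $B$. By (F1), the inclusion $B\to\mathcal X$ gives a morphism $f$ with the stated direct image. By (F3), $f$ is an embedding.

To show $f\in H$, take a cover $(Y_k\to Y)$ in $\mathcal X$ and a map $s\colon b\to Y$ with $b\in B$. By (F4) and (F2), we need a cover of $b$ in $B$ on each member of which $s$ lifts to some $Y_k$. The pullbacks $P_k=b\times_YY_k$ form a cover of $b$ in $\mathcal X$ with this lifting property.

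In rows 1 and 2, the $P_k$ are subobjects of $b$, so they already lie in $B$.

In rows 3 and 4, let $b_k\subseteq\widehat b$ be the coproduct of those summands whose map $g\to b$ factors through $P_k\to b$. Then $b_k\in B$, and $b_k\to b$ factors through $P_k\to b$. These two maps have the same image, because $G$ generates. So $(b_k\to b)$ is the required cover. ∎

### Covering a syntactic object

**Proposition 5.** *Let $L$ be as in Theorem 1 and let $A$ be a small theory. Every syntactic object $X$ of $\mathcal X=\mathrm{Sh}(A)$ has a cover each member of which factors through an object of $A$.*

We apply Lemma 3 to the jointly epic family of all maps $u\colon a\to X$ with $a\in A$.

*Proof under hypothesis 1.* Take $f$ from Proposition 4, and $x=\mathrm{id}$. By Lemma 3, the maps $f_*u$ are jointly epic. Apply (F2) to the section $\mathrm{id}_X\in(f_*X)(X)$. This gives a cover $(b_k\to X)$ each member of which factors through some $u$. ∎

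*Proof under hypothesis 2.* Take a set $P$ of points as in (F5), and put
$$I=\{(p,t,n): p\in P,\ t\in p^*X,\ n\in\mathbb N\}.$$
Let $x\colon\mathrm{Set}^I\to\mathcal X$ have component $p$ at $(p,t,n)$. Let $f\colon\mathrm{Set}^I\to\mathrm{Sh}(K)$ be the embedding, where $K=\alpha I$ in row 3 and $K=\beta I$ in row 4.

The assignment $(p,t,n)\mapsto t$ is a global section of $f_*x^*X$. By Lemma 3 and (F2), $K$ is covered by open sets $V$, each with a map $u_V\colon a_V\to X$ from an object of $A$, such that
$$t\in\operatorname{im}(p^*u_V)\quad\text{whenever }(p,t,n)\in V.$$
For $\beta I$, choose finitely many $V$ that cover $K$. For $\alpha I$, choose one $V$ containing $\infty$; it omits only finitely many triples. In both cases, for every pair $(p,t)$, some triple $(p,t,n)$ lies in a chosen $V$. The chosen $u_V$ are thus jointly surjective at every $p\in P$. So they are jointly epic, and form a cover. ∎

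### Conclusion

*Proof of Theorem 1(a).* It remains to show that a syntactic object $X$ lies in $A$. Take a cover $(b_k\to a_k\to X)$ from Proposition 5, and put $a=\coprod_ka_k$. In every row $a\in A$, and the induced map $e\colon a\to X$ is epic.

In rows 1 and 2 we have $X=\coprod_kb_k$, so $e$ has a section $s$. Then $X$ is the equaliser of $\mathrm{id}_a$ and $se$, and lies in $A$.

In rows 3 and 4, the kernel pair $R=a\times_Xa$ is syntactic, being a finite limit of syntactic objects. So it too receives an epimorphism from some $a'\in A$. Thus $R$ is the image of a map $a'\to a\times a$, and lies in $A$. Since $A$ is exact, $X=a/R$ lies in $A$. ∎

*Proof of Theorem 1(b).* Let $C$ be a small lex category. Both $\mathrm{Sh}(TC)$ and $\mathrm{Psh}(C)$ classify lex functors out of $C$. They are therefore equivalent, compatibly with the inclusions of $TC$. By (a), $T^LC=TC$ as full subcategories of $\mathrm{Psh}(C)$. Both doctrines inherit their structure from $\mathrm{Psh}$, so $T^L=T$. Then (F1) and (F4) give $\mathrm{Cl}^LA\simeq\mathrm{Sh}(A)$.

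By Lemma 2 and (a), the $L$-morphisms $\mathrm{Sh}(A')\to\mathrm{Sh}(A)$ correspond to the models $A\to\mathrm{Sh}(A')$ with values in $A'$. These are exactly the morphisms of theories $A\to A'$. By (F1), the 2-cells correspond as well. So $L$ is conceptually complete. ∎

## 4. The two general theorems of [DTY]

Neither statement in this section was needed above. We include them so that both theorems displayed in the introduction of [DTY] are covered.

We first recall the description of algebras in [DY]. For a lex functor $M\colon C\to\mathcal E$ and a presheaf $W$ on $C$, let $W\star M$ be the weighted colimit. It is the inverse image of $W$ along the morphism $\mathcal E\to\mathrm{Psh}(C)$ corresponding to $M$.

- A small $T^L$-algebra is a small lex category $A$ whose Yoneda embedding $A\to T^LA$ has a lex left adjoint $\lambda$.
- A lex functor $M\colon A\to\mathcal E$ is an algebra morphism when the canonical map $W\star M\to M\lambda W$ is invertible for all $W\in T^LA$.
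- $\mathrm{Cl}^LA$ is the topos of sheaves for a subcanonical topology on $A$ whose models are the algebra morphisms.

**Theorem 6** ([DTY, Prop. 2.2.2, Cor. 2.2.3]). *Let $L$ be any bounded logic. For every $L$-injective topos $\mathcal Y$, the category $\mathrm{Syn}^L\mathcal Y$ is an algebra, and for small algebras $A$, restriction of inverse images gives*
$$\mathrm{WRInj}(L)(\mathcal Y,\mathrm{Cl}^LA)\simeq\mathrm{Alg}(T^L)(A,\mathrm{Syn}^L\mathcal Y).$$
*The logic $L$ is conceptually complete if and only if the embedding $A\to\mathrm{Syn}^L\mathrm{Cl}^LA$ is essentially surjective for every small algebra $A$.*

*Proof.* Put $S=\mathrm{Syn}^L\mathcal Y$. By Lemma 2 for the trivial topology, the inclusion $i\colon S\to\mathcal Y$ corresponds to an $L$-morphism $h\colon\mathcal Y\to\mathrm{Psh}(S)$. Since $L$-morphisms compose, $h^*=(-)\star i$ maps $T^LS$ into $S$. This restriction is lex, and it is left adjoint to the Yoneda embedding $h_*|_S$. So $S$ is an algebra and $i$ is a fully faithful algebra morphism. Hence algebra morphisms into $S$ are the algebra morphisms into $\mathcal Y$ with values in $S$.

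Now let $f\in L$, let $M\colon A\to\mathcal E$ be lex, and let $W\in T^LA$. The canonical map $W\star f_*M\to f_*(W\star M)$ is $\sigma_W$, which is invertible by the definition of $T^L$. So $f_*$ sends algebra morphisms to algebra morphisms. Lemma 2 therefore applies to $\mathrm{Cl}^LA$, and gives the displayed equivalence.

For $\mathcal Y=\mathrm{Cl}^LA'$, this equivalence identifies the action of $\mathrm{Cl}^L$ on hom-categories with composition with $A'\to\mathrm{Syn}^L\mathrm{Cl}^LA'$. The last assertion follows from the 2-categorical Yoneda lemma. ∎

The second theorem is stated in terms of the 2-adjunction $\mathcal O\dashv\mathrm{pt}$ between bounded virtual ultracategories and topoi [Sa, Ha, GMT]. Those papers show that $\mathrm{pt}$ is 2-fully faithful on topoi with enough points. As in [DTY], we take this as given. The short deduction below is essentially theirs.

**Theorem 7** ([DTY, Thm. 5.4.2]). *Let $\mathcal M$ be a class of morphisms of bounded virtual ultracategories. Suppose that $L=\mathcal O(\mathcal M)$ is bounded and that its classifying topoi have enough points. Then $L$ is conceptually complete if and only if it is so à la Makkai, meaning that $\mathrm{pt}\circ\mathrm{Cl}^L$ is 2-fully faithful into $\mathrm{WRInj}(\mathcal M)$.*

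*Proof.* The equivalences $\mathrm{Topoi}(\mathcal OU,\mathcal X)\simeq\mathrm{vUlt}(U,\mathrm{pt}\,\mathcal X)$ are pseudonatural in both variables. They therefore match Kan extensions along $\mathcal Om$ with Kan extensions along $m$, and preservation by $g$ with preservation by $\mathrm{pt}(g)$. So $\mathrm{pt}\colon\mathrm{WRInj}(L)\to\mathrm{WRInj}(\mathcal M)$ is 2-fully faithful on classifying topoi, and the claim follows. ∎

## 5. By-products

**Boundedness.** Under hypothesis 1, the proof of Proposition 5 works for any $L$-injective topos, with any generating set in place of $A$. Every syntactic object is then a quotient of a finite coproduct of generators. These quotients form a set up to isomorphism, so $L$ is bounded.

**Infinitary logics.** The next result settles the $\kappa$-ary cases proposed in [DTY, Ex. 3.6.1, 3.6.2].

**Corollary 8.** *Let $\kappa$ be a regular cardinal. In rows 2 and 4, replace finite coproducts and finite families by $\kappa$-small ones. Theorem 1 still holds under hypothesis 1. In particular, $\kappa$-disjunctive and $\kappa$-coherent logic are conceptually complete.*

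*Proof.* Fact (F4) holds equally for these theories. In Proposition 4, also close $B$ under $\kappa$-small coproducts; the closure now takes $\kappa$ steps. The rest is unchanged, since (F5) was not used under hypothesis 1. ∎

**Flat embeddings.** The last result answers the question raised in [DL, §1.3]. Call $\mathcal X$ a *coadjoint retract* of $\mathcal Z$ if there are $s\colon\mathcal X\to\mathcal Z$ and $q\colon\mathcal Z\to\mathcal X$ with an adjunction $s\dashv q$, in the 2-category of topoi, whose unit is invertible.

**Corollary 9.** *Every topos has a flat embedding into a coherent topos. A topos $\mathcal X$ admits right Kan extensions with invertible counits along all flat embeddings if and only if it is a coadjoint retract of a coherent topos.*

*Proof.* The first statement is Proposition 4 in row 4. Let $f\colon\mathcal X\to\mathrm{Sh}(B)$ be that embedding.

Suppose $r=\operatorname{ran}_f\mathrm{id}$ exists and has invertible counit $\varepsilon\colon rf\to\mathrm{id}$. The unit $b\to f_*f^*b$ is invertible for $b\in B$, so the formula in Lemma 2 gives $\operatorname{ran}_ff=\mathrm{id}$. Hence there is $\theta\colon fr\to\mathrm{id}$ with $\theta f=f\varepsilon$. This is one triangle identity for an adjunction $f\dashv r$ with unit $\varepsilon^{-1}$. By the universal property of $r$, the other may be checked after precomposing with $f$. There it reads $rf\varepsilon\circ\varepsilon^{-1}rf=\mathrm{id}$, which holds by the interchange law.

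Conversely, let $s\dashv q$ exhibit $\mathcal X$ as a coadjoint retract of a coherent topos, and let $j$ be a flat embedding. By Lemma 2, $\operatorname{ran}_j(sx)$ exists, and its counit is invertible because $j^*j_*\cong\mathrm{id}$. Right adjoints preserve right Kan extensions, so $q\circ\operatorname{ran}_j(sx)$ is the required extension of $qsx\cong x$. ∎
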